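\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{pdfborder={0 0 0},colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of (LR) for virtually free groups]{A direct proof of property (LR) for virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Minasyan's theorem that every finitely generated subgroup of a virtually free group, of any cardinality, is a retract of a finite index subgroup. No embedding theorem is needed. The kernel of the retraction is the stabilizer, in a free normal subgroup, of one explicit map from a Bass--Serre tree onto a subtree.

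The argument extends to cube complexes, and implies that finitely generated one-relator groups with torsion have the same property.
\end{abstract}

\maketitle

\section{Introduction}
By a classical theorem of M. Hall \cite{Hall}, a finitely generated subgroup $H$ of a free group is a free factor, and hence a retract, of some subgroup $K$ of finite index. Here $H$ is called a \emph{retract} of $K$ if $K=NH$ for a normal subgroup $N \lhd K$ with $N\cap H=\{1\}$. Retracts of finite index subgroups of a group $G$ are its \emph{virtual retracts}. Following Long and Reid \cite{LR}, one says that $G$ has \emph{property (LR)} if all of its finitely generated subgroups are virtual retracts.

Property (LR) can be lost in a finite extension \cite[Proposition~1.7]{Min21}, and the question whether it holds in virtually free groups was raised in \cite[Question~11.1]{Min21}. The purpose of this note is to give a simpler proof of Minasyan's recent answer.

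\begin{thm}[{\cite[Theorem~1.1]{Min26}}]\label{thm:main}
Let $G$ be any group with a free subgroup of finite index. Then every finitely generated subgroup of $G$ is a virtual retract of $G$.
\end{thm}

The proof in \cite{Min26}, which is the only one we are aware of, first embeds $G$ in a multiple special HNN-extension of a finite group and reduces to the case of finitely many stable letters. It then embeds the result in a single special HNN-extension, and that in a double of a finite group, by means of residual finiteness, normal forms and ping-pong. Finally, it applies the reflection method of Scott \cite{Scott} and Haglund \cite{Hag} to an index two supergroup of the double. A pro-$p$ analogue of the theorem has since been proved by Cusinato \cite{Cus}, with a Frattini subgroup argument specific to that setting.

Like \cite{Min26}, we start from the classical fact that $G$ acts on a tree $T$ with finite vertex stabilizers, and from a subtree $U$ on which the given subgroup $H$ acts cocompactly. We use no other result, not even Hall's theorem, and we never leave the group $G$. Take a free normal subgroup $F$ of finite index and colour the edges of $T$ by their $F$-orbits. After a subdivision, the edges at each vertex have distinct colours. Given a path in $T$ from a vertex of $U$ to a vertex $x$, try to follow the same sequence of colours inside $U$, standing still whenever the next colour is unavailable, and let $r(x)$ be the vertex reached. We show that
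\[N=\{f\in F \mid r\circ f=r\}\]
is normalized by $H$ and meets $H$ trivially, and that $NH$ has finite index in $G$.

The rule defining $r$ is not new. It is Shepherd's ``walker and imitator'' description \cite[Construction~3.1]{She} of the canonical completion and retraction of Haglund and Wise \cite{HW}, which in turn descends from Stallings' proof of Hall's theorem \cite{Sta}. Used in the standard way, it gives a virtual retraction onto $H\cap F$ only. Our contribution is the observation that, since $G$ permutes the colours, $r$ is equivariant under the whole of $H$, torsion included, and that this suffices to retract onto $H$. The action of $G/F$ on the colours was exploited earlier by Dahmani and Guirardel \cite{DG}, to embed finitely generated virtually free groups in semidirect products.

The same observation applies in higher dimensions.

\begin{thm}\label{thm:cubes}
Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$, and suppose that some finite index subgroup acts freely with special quotient. If a subgroup $H\leqslant G$ preserves a non-empty convex subcomplex $U$ of $X$ and acts on it cocompactly, then $H$ is a virtual retract of $G$.
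\end{thm}

When $H$ lies in the given finite index subgroup, this is due to Haglund and Wise \cite{HW}. Removing that restriction yields the following statement, which is mentioned in \cite{Min26} as something that would follow from Conjecture~1.6 of that paper.

\begin{cor}\label{cor:one-rel}
Finitely generated one-relator groups with torsion have (LR).
\end{cor}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:trees} and~\ref{sec:LR}. The other two statements are proved in Section~\ref{sec:more}, which plays no part in the proof of the main theorem.

\section{Mapping a tree onto an invariant subtree}\label{sec:trees}
In this section we construct the map $r$. We write $VT$ for the vertex set of a tree $T$, which need not be locally finite, and we regard edges as unordered pairs of vertices.

\begin{lemma}\label{lem:map}
Let a group $G$ act on a tree $T$, and let $F\lhd G$ be a normal subgroup such that distinct edges in the same $F$-orbit never share a vertex. Let $H\leqslant G$ preserve a non-empty subtree $U$. Then there is a map $r:VT\to VU$ with the following properties.
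\begin{itemize}
\item[(i)] $r(h.x)=h.r(x)$, for all $h\in H$ and all $x$.
\item[(ii)] If $f\in F$ satisfies $r(f.x)=r(x)$ for some $x$, then it does so for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be an edge of $T$. The edges of $U$ that belong to the orbit $F.e$ are pairwise disjoint, so there is a permutation $\sigma_e$ of $VU$ which swaps the two endpoints of each of them and fixes all other vertices. For $f\in F$ and $h\in H$ we have the following equalities of permutations of $VU$:
\begin{equation}\label{eq:sigma}
\sigma_e^2=\id,\qquad \sigma_{f.e}=\sigma_e,\qquad \sigma_{h.e}=h\,\sigma_e\,h^{-1}.
\end{equation}
The last one holds because $h.U=U$ and, by normality, $h.(F.e)=F.(h.e)$.

Call a map $s:VT\to VU$ an \emph{imitator} if
\[s(y)=\sigma_e(s(x)),~\text{ for every edge } e=\{x,y\} \text{ of } T.\]
This condition is symmetric in $x$ and $y$, as $\sigma_e^2=\id$. Since $T$ is a tree, a value prescribed at one vertex propagates uniquely along the geodesics issuing from it. Thus
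\begin{equation}\label{eq:unique}
\text{for all $x\in VT$ and $u\in VU$, exactly one imitator sends $x$ to $u$.}
\end{equation}
If $s$ is an imitator, then so are $s\circ f$ and $h^{-1}\circ s\circ h$, for all $f\in F$ and $h\in H$. Indeed, for any edge $e=\{x,y\}$, \eqref{eq:sigma} gives
\begin{align*}
s(f.y)&=\sigma_{f.e}(s(f.x))=\sigma_e(s(f.x)),\\
h^{-1}.s(h.y)&=h^{-1}.\sigma_{h.e}(s(h.x))=\sigma_e(h^{-1}.s(h.x)).
\end{align*}

Now choose $o\in VU$ and let $r$ be the imitator with $r(o)=o$. If $e=\{u,v\}$ is an edge of $U$ and $r(u)=u$, then $r(v)=\sigma_e(u)=v$. As $U$ is connected, $r$ fixes every vertex of $U$. In particular, for $h\in H$, the imitator $h^{-1}\circ r\circ h$ fixes $o$, so it equals $r$ by \eqref{eq:unique}. This is (i). In (ii), the imitators $r\circ f$ and $r$ agree at one vertex, so they are equal, again by \eqref{eq:unique}.
\end{proof}

\section{Virtual retractions in virtually free groups}\label{sec:LR}
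In this section we turn the map $r$ into a virtual retraction and deduce Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:retract}
Let a group $G$ act on a set $V$, and let $F\lhd G$ be a normal subgroup of finite index acting freely. Let $H\leqslant G$, and let $W\subseteq V$ be a non-empty union of finitely many $H$-orbits. If some map $r:V\to W$ has properties (i) and (ii) of Lemma~\ref{lem:map}, then $H$ is a virtual retract of $G$.
\end{lemma}

\begin{proof}
Fix $o\in V$ and consider the subgroup $N=\{f\in F\mid r\circ f=r\}$. It is normalized by $H$, because $H$ normalizes $F$ and, by (i),
\[r(hnh^{-1}.x)=h.r(nh^{-1}.x)=h.r(h^{-1}.x)=r(x),\]
for all $h\in H$, $n\in N$ and $x\in V$. If $h\in N\cap H$, then $h.r(o)=r(h.o)=r(o)$, and so $h=1$ as $F$ acts freely. Therefore $NH$ is a subgroup of $G$ retracting onto $H$.

Put $L=H\cap F$. Since $|H:L|<\infty$, there are only finitely many $L$-orbits in $W$. Suppose that $f,g\in F$ are such that $r(f.o)$ and $r(g.o)$ lie in the same $L$-orbit. Then, for some $l\in L$,
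\[r(g.o)=l.r(f.o)=r(lf.o).\]
Applying (ii) to the element $g(lf)^{-1}\in F$ and the point $x=lf.o$, we get $g(lf)^{-1}\in N$, whence $g\in NLf$. So the index $|F:NL|$ is at most the number of $L$-orbits in $W$. It follows that $NL$, and with it $NH$, has finite index in $G$.
\end{proof}

The only outside result we need is the standard structure theorem below, also used in \cite{Min26}. For finitely generated groups it is due to Karrass, Pietrowski and Solitar \cite{KPS}.

\begin{thm}[{\cite[Theorem~IV.1.6]{DD}}]\label{thm:tree}
Every virtually free group acts on a tree with finite vertex stabilizers.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the normal core of a free subgroup of finite index in $G$. Let $T$ be obtained from the tree of Theorem~\ref{thm:tree} by subdividing each edge into two. Vertex stabilizers are still finite and $F$ is torsion-free, so $F$ acts freely on $VT$.

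Every edge $e$ of $T$ joins an old vertex to a new one, so its endpoints lie in different $G$-orbits. If $e$ and $f.e$ share a vertex $x$, where $f\in F$, then $x$ and $f^{-1}.x$ are both endpoints of $e$. Hence $x=f^{-1}.x$ and $f=1$. Thus distinct edges in the same $F$-orbit never share a vertex.

Let $H\leqslant G$ be generated by a finite set $S$. Choose $o\in VT$ and a finite subtree $D$ containing $\{o\}\cup S.o$. Since $D$ meets $s.D$ for each $s\in S\cup S^{-1}$, the union $U=\bigcup_{h\in H}h.D$ is connected. It is therefore an $H$-invariant subtree with finitely many $H$-orbits of vertices. Lemma~\ref{lem:map} provides a map $r:VT\to VU$ satisfying (i) and (ii), and Lemma~\ref{lem:retract} shows that $H$ is a virtual retract of $G$.
\end{proof}

\begin{rem}
The proof bounds the index. If $H$ has $k$ orbits on $VU$, then $|F:NL|\le k\,|H:L|$. Since $|NH:NL|=|H:L|$, we obtain $|G:NH|\le k\,|G:F|$.
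\end{rem}

\begin{rem}
For an illustration, let $T$ be the line with vertex set $\Z$, and let $G$ be the infinite dihedral group generated by $a:x\mapsto -x$ and $t:x\mapsto x+2$. Take $F=\langle t\rangle$, $H=\langle a\rangle$ and $VU=\{-1,0,1\}$. Then $r$ has period $6$, and its values at $0,1,\dots,5$ are $0,1,1,0,-1,-1$. Hence $N=\langle t^3\rangle$.
\end{rem}

\section{Further groups with (LR)}\label{sec:more}
We now check that Lemma~\ref{lem:map} has an analogue for cube complexes. As in \cite[Section~2]{She}, a non-positively curved cube complex is \emph{directly special} if no edge is a loop, all hyperplanes are two-sided, none of them self-intersects or self-osculates, and no two inter-osculate. Every compact special cube complex has a finite directly special cover \cite[Proposition~3.10]{HW}, and covers of directly special complexes are directly special (see \cite[Section~2]{She} for both statements in this terminology).

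\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
By the facts just recalled, $G$ has a normal subgroup $F$ of finite index which acts freely on $X$ with directly special quotient. Colour each edge of $X$ by the $F$-orbit of its dual hyperplane. Opposite sides of a square have the same colour, $G$ permutes the colours, and $F$ fixes each of them. The colours correspond to the hyperplanes of $F\backslash X$, so direct specialness implies that
\begin{itemize}
\item[(a)] distinct edges with a common vertex have distinct colours;
\item[(b)] if colours $c\ne d$ occur on one square, then any two edges of colours $c$ and $d$ with a common vertex span a square.
\end{itemize}
By (a), for each colour $c$ there is a permutation $\sigma_c$ of $VU$ which swaps the endpoints of every edge of $U$ of colour $c$ and fixes all other vertices. Put $\sigma_e=\sigma_c$ for each edge $e$ of $X$ of colour $c$. Then \eqref{eq:sigma} holds, and we define imitators $VX\to VU$ as before.

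We claim that $\sigma_c$ and $\sigma_d$ commute whenever $c\neq d$ occur on one square (cf.\ \cite[Lemma~3.2]{She}). Consider the graph formed by $VU$ and the edges of $U$ of colours $c$ and $d$. If two of its edges meet, then by (a) and (b) they span a square, which lies in $U$ by convexity. By (a), the boundary of this square is a whole component of the graph. So each component is a vertex, an edge, or a $4$-cycle with alternating colours, and $\sigma_c$ and $\sigma_d$ commute on each of these.

Consequently, the product of the permutations $\sigma_e$ along an edge path is unchanged by removing a backtrack or by pushing the path across a square. Since $X$ is simply connected, this product depends only on the endpoints of the path, and so \eqref{eq:unique} holds with $X$ in place of $T$. The part of the proof of Lemma~\ref{lem:map} following \eqref{eq:unique} now applies word for word, and gives a map $r:VX\to VU$ satisfying (i) and (ii). As $H$ has finitely many orbits on $VU$, Lemma~\ref{lem:retract} completes the proof.
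\end{proof}

\begin{cor}\label{cor:hyp}
Let $G$ be a hyperbolic group with a finite index subgroup acting properly and cocompactly on a CAT(0) cube complex. Then every quasiconvex subgroup of $G$ is a virtual retract of $G$.
\end{cor}

\begin{proof}
Under this hypothesis $G$ itself acts properly and cocompactly on a CAT(0) cube complex $X$, by \cite[Lemma~7.14]{Wise}. For any such action of a hyperbolic group, some finite index subgroup acts freely with special quotient \cite[Theorem~1.1]{Agol}, and each quasiconvex subgroup acts cocompactly on a non-empty invariant convex subcomplex \cite[Theorem~H]{Hag}. Thus Theorem~\ref{thm:cubes} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-rel}]
A finitely generated one-relator group with torsion is hyperbolic, by Newman's spelling theorem \cite{New}. Wise \cite{Wise} proved that it is virtually the fundamental group of a compact special cube complex, and Linton \cite{Lin} proved that all of its finitely generated subgroups are quasiconvex. These subgroups are therefore virtual retracts, by Corollary~\ref{cor:hyp}.
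\end{proof}

\end{document}
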